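\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\les}{\lesssim}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\tr}{tr}

\title[A potential in rough motion]{Strichartz Estimates for a Potential in Rough Motion, by Smoothing the Bound States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the endpoint Strichartz estimates of Beceanu and Soffer for a potential in $\R^3$ that is translated and rescaled along a path with half a derivative. We smooth the moving bound states by a heat equation. Conservation of mass then replaces the fixed point argument for the modulation equations.

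The original inequality also asserts time regularity of the bound-state component, and in that form it fails for some paths. We determine the paths for which it holds and prove it for all of them.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
We study, on $\R^3\times[0,\infty)$, the equation
\begin{equation}\label{eq}
i\partial_tZ+H(t)Z=F,\qquad H(t)=-\Delta+e^{-2\beta(t)}V\big(e^{-\beta(t)}(x-\gamma(t))\big),
\end{equation}
where $\gamma(t)=D(t)+2\int_0^tv(s)\,ds$. Beceanu and Soffer \cite{BS} found that endpoint Strichartz estimates survive when the path $a=(\beta,v,D)$ has only half a derivative, even if $H=-\Delta+V$ has bound states. They work in the following spaces of functions of time.

\begin{definition}
$\cH=\dot H^{1/2}\cap C$, \ $\Gamma=\cH+BV$, \ $\Gamma'=\partial_t\cH+\cM$.
\end{definition}

Here $C$ denotes bounded continuous functions and $\cM$ finite measures.

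The proof in \cite{BS} differentiates the path. This produces a coupled system, with distributions as coefficients, for the bound and dispersive parts of $Z$. The system is solved by contraction on intervals where the path is small in $\cH$, using local smoothing and $\dot H^{\pm1/2}_t$ estimates for the free flow.

We smooth the bound states instead. Let $g(t)$ be an instantaneous bound state, seen in a frame moving with velocity $2v$, and let $\psi$ be the bounded solution of
\[
\partial_t\psi=(1-\Delta)(g-\psi).
\]
By Plancherel's identity, half a time derivative of $g$ puts both sides in $L^2_{t,x}$. Hence $\psi$, times a phase, solves the Schr\"odinger equation up to an ordinary Strichartz source term. The coefficient $\langle Z,\psi\rangle$ is bounded by the mass, so subtracting $\langle Z,\psi\rangle\psi$ from $Z$ only costs another such source term. The bound-state part of the remainder is square integrable in time, and this is all that the stationary theory needs. There is no system to solve, no use of local smoothing, and no reduction to paths small in $\dot H^{1/2}$.

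\subsection{Main result}
For $a=(\beta,v,D)\in\R^7$ put
\[
\Sigma_af(x)=e^{3\beta/2}e^{ie^\beta v\cdot x}f(e^\beta x+D),\qquad V_a(x)=e^{-2\beta}V(e^{-\beta}(x-D)),
\]
and let $S(t)=\Sigma_{(\beta(t),v(t),\gamma(t))}$. Let $P_p$ and $P_c$ be the projections on the point and continuous spectrum of $H$. We keep the hypotheses of \cite{BS}.
\begin{itemize}
\item[(H1)] $V\in L^{3/2}\cap L^2$ is real, and $H$ has no eigenvalue in $[0,\infty)$ and no resonance at zero.
\item[(H2)] The path $a$ is bounded and continuous, and $\beta\in\cH$. Either $v,D\in\cH$, or $\dot v\in e^{-\beta}\partial_t\cH$ and $\dot D\in e^{\beta}\partial_t\cH$.
\item[(H3)] For some $T_0$, $\sup_{t\ge T_0}|a(t)-a(T_0)|$ is sufficiently small, in terms of $V$ and $\|\beta\|_\infty$.
\end{itemize}
The second alternative in (H2) is the one stated in \cite[Proposition 1.1]{BS}. The first is the one used in \cite[Lemma 3.5]{BS}.

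For a function $f$ on $[0,\infty)$ we also define
\[
\kappa(f)=\sup_{s\ge0}\|f(s+\cdot)\|_{L^2((0,1),\,dt/t)+BV(0,1)}.
\]
This is finite if $f\in BV$. It is also finite if $f$ is bounded and has modulus of continuity $|\log\delta|^{-\alpha}$ with $\alpha>1/2$, so any H\"older exponent suffices.

\begin{proposition}[Strichartz estimates]\label{main}
Assume {\rm(H1)--(H3)} and let $Z$ solve \eqref{eq}.

{\rm(i)} One has
\begin{multline}\label{str}
\|Z\|_{L^\infty_tL^2_x}+\|P_cSZ\|_{L^2_tL^{6,2}_x}\\
\les\|Z(0)\|_2+\|P_cSF\|_{L^1_tL^2_x+L^2_tL^{6/5,2}_x}+\|P_pSF\|_{\cM}.
\end{multline}

{\rm(ii)} Suppose that $\kappa(a)<\infty$ or that $H$ has no bound states. Then there are unitary families $B\in W^{1,\infty}$ and $A\in\Gamma$ on $P_pL^2$, independent of $Z$ and $F$, such that
\begin{multline}\label{full}
\|P_cSZ\|_{L^\infty_tL^2_x\cap L^2_tL^{6,2}_x}+\|B^{-1}AP_pSZ\|_\Gamma\\
\les\|Z(0)\|_2+\|P_cSF\|_{L^1_tL^2_x+L^2_tL^{6/5,2}_x}+\|B^{-1}AP_pSF\|_{\Gamma'}.
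\end{multline}

{\rm(iii)} Suppose that $a\in\cH$ and $P_pSF=0$, with no condition on $\kappa(a)$. Then the left side of \eqref{full}, with $A=I$, is $\les\|Z(0)\|_2+\|F\|_{L^2_tL^{6/5,2}_x}$. Moreover, if $\tilde S$ is the family associated with any path $\tilde a\in\cH$, then $Z_c=S^{-1}P_cSZ$ satisfies
\begin{equation}\label{loc}
\|\langle\tilde SZ_c,f\rangle\|_{\cH}\les\big(\|Z(0)\|_2+\|F\|_{L^2_tL^{6/5,2}_x}\big)\|\jx f\|_{\cH_tH^1_x}.
\end{equation}
On each bounded time interval, \eqref{loc} also holds for $Z$.
\end{proposition}

\subsection{Sharpness and the original statement}
Inequality \eqref{full} is the main estimate of \cite[Proposition 1.1]{BS}, where it is asserted with no condition on $\kappa(a)$. That assertion is false, and part (ii) covers every case in which it is true.

\begin{proposition}[Sharpness]\label{sharp}
Assume {\rm(H1)--(H3)} and suppose that $H$ has a bound state. If \eqref{full} holds for some unitary families $A\in\Gamma$ and $B\in W^{1,\infty}$, then $\kappa(a)<\infty$. There is a compactly supported path $a\in\cH$ with $\kappa(a)=\infty$, for which \eqref{full} fails even among sources in $L^1_tL^2_x$.
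\end{proposition}

The discrepancy comes from \cite[Lemma 2.4]{BS}, which claims that sharp cutoffs are bounded on $\Gamma$. Its proof interpolates Hardy's inequality between $L^2$ and $H^1_0$. The resulting space is $H^{1/2}_{00}$, which is smaller than $H^{1/2}$; see \cite[Chapter 1, \S11]{LM}.

The supplementary estimate \eqref{loc} also corrects the printed one, which has $Z$ on the left and the right side of \eqref{full}. Both features fail already for a potential at rest. A bound state gives the pairing $e^{itE}\notin\dot H^{1/2}(0,\infty)$, and sources bounded in $L^1_tL^2_x$ produce arbitrarily steep jumps. We prove \eqref{loc} only under the first alternative in (H2), with $\tilde S$ acting on the solution as $S$ does.

Finally, our $S(t)$ centers the boost on the potential, as at the start of \cite[Section 3]{BS}. The ordering in the introduction of \cite{BS} differs by the scalar factor $e^{iv\cdot\gamma}$, which has no effect on \eqref{str}.

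\subsection{History of the problem}
For a potential at rest, Strichartz estimates are due to Rodnianski--Schlag \cite{RS} and, in scaling-critical classes, to Goldberg \cite{Gol}, Beceanu \cite{Bec}, and Mizutani \cite{Miz}. Rodnianski--Schlag--Soffer \cite{RSS} treated several potentials in uniform motion. For random motion see \cite{BS2}.

The closest works are \cite{BS} and \cite[Theorem 1.7]{Bec}. The latter controls $P_cSZ$ for slow Lipschitz motion, provided that $P_pSZ$ is square integrable in time. Our Lemma~\ref{cond} is a variant of it. We prove the lemma in full, but the comparison of kernels in its proof is the idea of \cite{Bec} and \cite[Lemma 3.1]{BS}. Treating $L^1_t$ terms as averages of sharp cutoffs also follows \cite{BS}.

That square integrable errors suffice when they enter the bound-state equations quadratically is familiar from soliton stability; see Gustafson--Nakanishi--Tsai \cite{GNT}. The family $B$ is a form of Kato's adiabatic transport \cite{Kato}. The heat equation above realizes a standard splitting from interpolation theory \cite{LM}, and the two-point kernels in Lemma~\ref{time}(c) are those of the nonlocal calculus in \cite{MS}. The new step is to use this splitting to build approximate bound states (Lemma~\ref{quasi}).

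\section{Notations and basic estimates}

\subsection{Notations}
Constants may depend on $V$ and on the paths. Put
\[
X=L^2_tL^{6,2}_x,\qquad X'=L^2_tL^{6/5,2}_x,\qquad N=\cM_tL^2_x+X',\qquad\cE=P_pL^2.
\]
Let $Y^s=\jx^{-2}H^s$ for $s\ge0$, and let $Y^{-1}$, $Y^{-2}$ be the duals of $Y^1$, $Y^2$. Duals and adjoints refer to the $L^2$ pairing, which is linear in its first argument. We use the Sobolev and H\"older inequalities in the form
\[
H^1\subset L^{6,2},\qquad\jx^{-1}L^2\subset L^{6/5,2},\qquad L^{3/2}\cdot L^{6,2}\subset L^{6/5,2}.
\]

For Hilbert-valued functions of time, the $\dot H^{1/2}$ seminorm is given by
\[
[f]^2=\iint\|f(t)-f(s)\|^2\,d\nu,\qquad d\nu=\frac{dt\,ds}{|t-s|^2}.
\]
Unless stated otherwise, functions on $[0,\infty)$ are extended evenly. From this formula, $\cH$ is an algebra and is stable under Lipschitz maps. Finiteness of $\kappa$ is also stable under Lipschitz maps.

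In the norm of $H^{1/2}=L^2\cap\dot H^{1/2}$ one may restrict $\nu$ to $|t-s|<1$. Hence bounded Lipschitz functions are multipliers of $H^{1/2}$ and of its dual $H^{-1/2}=L^2+\partial_tH^{1/2}$, and
\begin{equation}\label{prim}
\iint_{|t-s|<1}\Big\|\int_s^tF\Big\|^2d\nu\les\|F\|_{H^{-1/2}}^2.
\end{equation}
We call a function \emph{regulated} if it is right-continuous and has left limits. Functions in $BV$ are taken regulated, and their norm includes the supremum.

\subsection{Basic estimates}
We quote three facts, all about time-independent operators.

First, if $i\partial_tZ-\Delta Z=F$, then by \cite{KT}
\begin{equation}\label{free}
\|Z\|_{L^\infty_tL^2_x\cap X}\les\|Z(0)\|_2+\|F\|_{N+L^{4/3}_tL^{3/2}_x}.
\end{equation}
Measures are allowed here by Minkowski's inequality.

Second, under (H1), if $i\partial_tZ+HZ=F$ and $Z(0)=0$, then
\begin{equation}\label{stat}
\|P_cZ\|_X\les\|F\|_{X'}.
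\end{equation}
See \cite[Theorem 1.3]{Bec} or \cite[Lemma 1.3, Theorem 1.12, Remark 1.13]{Miz}. This estimate is also an input in \cite{BS}.

Third, $\cE$ is finite dimensional and its elements are $O(e^{-c|x|})$; see \cite[Theorem XIII.12]{ReS} and \cite[\S C.3]{Sim}. Since $V\in L^2$, the eigenvalue equation gives $\cE\subset\jx^{-n}H^2$ for all $n$. The derivatives of $\Sigma_a^{-1}g$ in $a$ involve only $g$, $xg$, $\nabla g$, and $x\cdot\nabla g$. Therefore
\begin{equation}\label{smooth}
a\mapsto\Sigma_a^{-1}|_{\cE}\ \text{ is locally bounded in $Y^2$ and of class $C^1$ in $Y^1$.}
\end{equation}

By a solution of \eqref{eq}, with $F$ locally in $N$, we mean a distributional solution that is regulated in $L^2$ and locally in $X$. On an interval $I$,
\begin{equation}\label{short}
\|(H(t)+\Delta)Z\|_{L^{4/3}_tL^{3/2}_x}\les|I|^{1/4}\|V\|_2\|Z\|_X.
\end{equation}
With \eqref{free}, this gives existence and uniqueness in both time directions. Mollifying in $x$ shows that any two solutions satisfy
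\begin{equation}\label{green}
i\partial_t\langle Z,Z'\rangle=\langle F,Z'\rangle-\langle Z,F'\rangle,
\end{equation}
where at a jump each solution is assigned the mean of its one-sided limits.

\begin{lemma}\label{time}
{\rm(a)} Let $f$ be bounded and regulated on $I=\R$ or $[0,\infty)$. Then
\[
\|f\|_{\Gamma(I)}\sim\|f\|_\infty+\sup_\eta\Big|\int f\dot\eta\,dt\Big|,
\]
where $\eta$ ranges over Lipschitz functions with compact support in the interior of $I$ and $\|\eta\|_{\cH(\R)}\le1$. In particular, Minkowski's integral inequality holds in $\Gamma$.

{\rm(b)} For $s\ge0$, $\|\chi_{[s,\infty)}f\|_{\Gamma(\R)}\les\|f\|_{H^{1/2}\cap C}+\kappa(f)$.

{\rm(c)} $\|f\dot\phi\|_{\dot H^{-1/2}+L^1}\les\|f\|_{\cH}[\phi]$, also for Hilbert-valued $f$.
\end{lemma}

\begin{proof}
(a) One inequality follows from $|\int p\dot\eta|\les[p][\eta]$ and, for the $BV$ part, integration by parts. Conversely, the Hahn--Banach theorem gives $f=p+q$ with $[p]$ and the variation of $q$ controlled by the supremum. We may take $q(0)=0$. Then $p$ is bounded and regulated. It is continuous, because a jump would make $[p]$ infinite.

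(b) Translate $s$ to $0$. On $(0,\infty)$ write $f=p+q$, where $p\in L^2(dt/t)$, $q\in BV$, and $q=0$ for $t\ge1$. Given $\eta$, put
\[
\eta_0(t)=\int_0^1\eta(\lambda t)\,d\lambda,\qquad\omega=\chi_{[0,\infty)}(\eta-\eta_0).
\]
Dilation invariance gives $[\eta_0]\le[\eta]$, and the Cauchy--Schwarz inequality gives $\|\omega\|_{L^2(dt/t)}\le[\eta]$. Pairs $t,s$ of opposite signs contribute $2\|\omega\|^2_{L^2(dt/t)}$ to $[\omega]^2$, so $[\omega]\les[\eta]$. Since $\dot\eta_0=\omega/t$ for $t>0$,
\[
\int_0^\infty f\dot\eta=\int_\R f\dot\omega+\int_0^\infty p\,\omega\,\frac{dt}t+\int_0^\infty q\dot\eta_0.
\]
These terms are controlled by $[f][\eta]$, $\|p\|_{L^2(dt/t)}[\eta]$, and $\|q\|_{BV}\|\eta\|_\infty$. Now apply (a).

(c) The product is defined by $(f\dot\phi)(\eta)=\dot\phi(f\eta)$. By the Riesz representation theorem, $\dot\phi(\eta)=\iint\omega(t,s)(\eta(t)-\eta(s))\,d\nu$ with $\|\omega\|_{L^2(\nu)}\les[\phi]$. Thus
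\[
\dot\phi(f\eta)=\iint\omega\,f(s)(\eta(t)-\eta(s))\,d\nu+\iint\omega\,(f(t)-f(s))\,\eta(t)\,d\nu.
\]
The first term is $O(\|f\|_\infty[\phi][\eta])$. The second is the integral of $\eta$ against a function of $L^1$ norm $O([f][\phi])$.
\end{proof}

\section{Proof of the main statements}

We begin with an estimate that needs no smoothness of the path.

\begin{lemma}\label{cond}
On $[0,T]$, uniformly in $T$, solutions of \eqref{eq} satisfy
\[
\|Z\|_X\les\|Z\|_{L^\infty_tL^2_x}+\|F\|_N+\|P_pSZ\|_{L^2_{t,x}}.
\]
\end{lemma}

\begin{proof}
On $[0,T_0]$, use \eqref{free} and \eqref{short} on finitely many short intervals. After a time translation, a Galilean transformation, and a rescaling, we may therefore assume that $T_0=0$ and $|a(t)|\le\epsilon$. Below, $o(1)$ refers to $\epsilon\to0$.

Let $y(t)=Z(t,\cdot+2\int_0^tv)$. Then $SZ=\Sigma_ay$, and Duhamel's formula reads
\begin{equation}\label{duh}
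y=y_0-\cT_v(V_ay),\qquad\cT_vF(t)=-i\int_0^te^{-i(t-s)\Delta}e^{2(\int_s^tv)\cdot\nabla}F(s)\,ds.
\end{equation}
By \eqref{free}, $\|y_0\|_X\les\|Z(0)\|_2+\|F\|_N$, and $\cT_v:X'\to X$ is bounded uniformly in $v$. With $Q=|V|+\jx^{-3}\in L^{3/2}$, we claim that
\begin{equation}\label{kernel}
\|Q(\cT_v-\cT_0)V\|_{X\to X'}=o(1).
\end{equation}
By density in $L^{3/2}$, we may suppose that $Q$ and $V$ are bounded and supported in a ball, with indicator $\chi$. The norm is then at most a constant times
\[
\int_0^\infty\sup_{|b|\le2\epsilon t}\big\|\chi e^{-it\Delta}(e^{b\cdot\nabla}-1)\chi\big\|_{L^2\to L^2}\,dt.
\]
By unitarity and the explicit free kernel, the integrand is $O(\langle t\rangle^{-3/2})$ and tends to zero for each $t>0$. This proves \eqref{kernel}.

Split $y=y_1+y_2$, where $y_1=-\cT_0(Vy)$. Then
\[
y_2=y_0+\cT_v((V-V_a)y)+(\cT_0-\cT_v)(Vy),\qquad(i\partial_t+H)y_1=-Vy_2.
\]
Since $\|V_a-V\|_{3/2}=o(1)$, the first identity gives
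\[
\|Qy_2\|_{X'}\les\|y_0\|_X+o(1)\|y\|_X.
\]
The second identity and \eqref{stat} give $\|P_cy_1\|_X\les\|Qy_2\|_{X'}$. Next, $P_py_1=P_py-P_py_2$. By \eqref{smooth} and the decay of the bound states,
\[
\|P_py_1\|_X\les\|P_pSZ\|_{L^2_{t,x}}+o(1)\|y\|_X+\|Qy_2\|_{X'}.
\]
Returning to \eqref{duh}, we get
\begin{align*}
\|y\|_X&\les\|y_0\|_X+\|y_1\|_X+\|Qy_2\|_{X'}+o(1)\|y\|_X\\
&\les\|y_0\|_X+\|P_pSZ\|_{L^2_{t,x}}+o(1)\|y\|_X.
\end{align*}
For small $\epsilon$ the last term can be absorbed.
\end{proof}

Next we pass to a frame that follows the differentiable part of the motion. We write $v=v_1+v_2$ and $D=D_1+D_2$, with
\[
h:=(\beta,v_1,D_1)\in\cH,\qquad k:=|\dot v_2|+|\dot D_2|\in L^1+L^2.
\]
If $v,D\in\cH$, take $v_2=D_2=0$; then $k=0$, $K=0$, and $A=1$ in all that follows. Otherwise Lemma~\ref{time}(c) gives such a splitting with $\dot v_2,\dot D_2\in L^1$ and $v_2(0)=0$. In that case we also move $\int_0^1D_1(t+s)\,ds$, whose derivative is in $L^2$, from $D_1$ to $D_2$. This makes $D_1\in H^{1/2}\cap C$.

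Put
\[
u(t,x)=e^{iv_2\cdot x}Z\Big(t,x+D_2+2\int_0^tv\Big),\qquad A=e^{iv_2\cdot D_1},
\]
so that $\Sigma_hu=ASZ$. Transform $F$ in the same way and keep its name. This change preserves $X$, $N$, and \eqref{green}. The equation becomes $Lu=F$, where
\begin{gather*}
L=i\partial_t+H_1+K,\qquad K=\dot v_2\cdot x-\dot D_2\cdot(i\nabla+v_2),\\
H_1=(-i\nabla+v_1)^2+V_h-|v|^2=e^{-2\beta}\Sigma_h^{-1}H\Sigma_h-|v|^2.
\end{gather*}
Both $H_1$ and $K$ are symmetric. We have $\|\jx Kf\|_2\les k\|f\|_{Y^1}$, and $H_1:Y^2\to Y^0$ is bounded because $V\in L^2$.

The instantaneous bound states form the isometry $G_0(t)=\Sigma_{h(t)}^{-1}|_{\cE}$. It satisfies
\[
H_1G_0=G_0E,\qquad E(t):=e^{-2\beta}H|_{\cE}-|v|^2.
\]
Let $P=G_0G_0^*$ and $u_c=u-Pu$, and define
\begin{align*}
\|u\|_{\cS}&=\|u\|_{L^\infty_tL^2_x}+\|u_c\|_X,\\
\|F\|_{\cN}&=\inf\big\{\|F_1\|_{\cM_tL^2_x}+\|F_2\|_{X'}:\ F=F_1+F_2,\ PF_2=0\big\}.
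\end{align*}
Since $P$ is bounded on $L^2$ and $L^{6/5,2}$, the right side of \eqref{str} controls $\|F\|_{\cN}$. Also,
\begin{equation}\label{dual}
\int|\langle F,u\rangle|\les\|F\|_{\cN}\|u\|_{\cS}.
\end{equation}

The next lemma is the main step.

\begin{lemma}[Smoothed bound states]\label{quasi}
There exist $\rho\in L^2_t$, a Lipschitz unitary family $B$ on $\cE$, and a splitting $G:=G_0B=\Psi+W$ such that:
\begin{itemize}
\item[(a)] $\Psi$ is bounded and uniformly H\"older continuous in $Y^1$;
\item[(b)] $W\in(H^{1/2}\cap C)_tY^1$ and $\|W(t)\|_{Y^2}\les\rho(t)$;
\item[(c)] $r:=L\Psi$ belongs to $\cN$, and $\|\jx r(t)\|_2\les\rho(t)+k(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
The operator $\Lambda=\jx^{-2}(1-\Delta)\jx^2\ge1$ is selfadjoint on $Y^0$, and $\|f\|_{Y^s}=\|\Lambda^{s/2}f\|_{Y^0}$ for $s\ge0$. By \eqref{smooth}, $G_0\in L^\infty_tY^2\cap\cH_tY^1$. Set
\[
\Psi_0(t)=\int_0^\infty\Lambda e^{-s\Lambda}G_0(t-s)\,ds,\qquad W_0=G_0-\Psi_0.
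\]
Since $\|\Lambda^{3/4}e^{-s\Lambda}\|$ is integrable, $\Psi_0$ is bounded in $Y^{3/2}$. Moreover,
\[
\dot\Psi_0=\Lambda W_0,\qquad(\partial_t+\Lambda)W_0=\dot G_0\in\dot H^{-1/2}_tY^1.
\]
Take the Fourier transform in $t$ and use $|i\tau+\lambda|\ge\max(|\tau|,|\tau\lambda|^{1/2})$. This gives
\[
W_0\in\dot H^{1/2}_tY^1\cap L^2_tY^2.
\]
Let $\rho=\|W_0\|_{Y^2}$. Then $\Psi_0$ is $\frac12$-H\"older in $Y^0$, hence $\frac16$-H\"older in $Y^1$ by interpolation. The error
\[
r_0:=L\Psi_0-\Psi_0E=i\Lambda W_0-H_1W_0+W_0E+K\Psi_0
\]
satisfies $\|\jx r_0\|_2\les\rho+k$.

It remains to make the bound-state part of the error integrable. Consider the matrices $J=\Psi_0^*\Psi_0-I$ and $m=\Psi_0^*r_0$. We have
\[
|J|+\|\Psi_0\Psi_0^*-P\|_{L^2\to L^2}\les\min(1,\rho),\qquad|\dot J|\les\rho.
\]
By the symmetry of $H_1+K$,
\[
m-m^*=i\dot J+EJ-JE.
\]
Let $M=\frac12(m+m^*)$ where $\rho+k\le1$, and $M=0$ elsewhere. Define
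\[
i\dot B=-(E+M)B,\quad B(0)=I,\qquad\Psi=\Psi_0(I-\tfrac12J)B.
\]
As $E+M$ is bounded and Hermitian, $B$ is Lipschitz and unitary. Since $J\in H^1_t$ and $W=(W_0+\frac12\Psi_0J)B$, we obtain (a) and (b).

Differentiating $\Psi$ gives
\[
rB^{-1}=r_0-\Psi_0\big(\tfrac12(m-m^*)+M\big)-\tfrac12(r_0J-\Psi_0JM),
\]
which proves the pointwise bound in (c). Because $\rho+k\in L^1+L^2$, both $(\rho+k)\min(1,\rho)$ and $(\rho+k)\chi_{\{\rho+k>1\}}$ are integrable. Hence, modulo $L^1_tL^2_x$,
\[
rB^{-1}\equiv r_0-\Psi_0m=(I-\Psi_0\Psi_0^*)r_0\equiv(I-P)r_0.
\]
The last expression belongs to $\cN$.
\end{proof}

These two lemmas suffice for \eqref{str}. The last one gives time regularity.

\begin{lemma}\label{pair}
Let $u$ be bounded and regulated in $L^2$ on $I=\R$ or $[0,\infty)$. Suppose that $i\dot u+H_1u=F_1+F_2$, where $F_1$ is supported in $[0,\infty)$. If $\kappa(a)<\infty$, then
\[
\|W^*u\|_{\Gamma(I)}\les\|u\|_{L^\infty_tL^2_x}+\|F_1\|_{\cM_tY^{-1}}+\|F_2\|_{H^{-1/2}_tY^{-1}}.
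\]
If $F_1=0$, this bound holds for $\|W^*u\|_{H^{1/2}\cap C}$, with no condition on $\kappa(a)$.
\end{lemma}

\begin{proof}
Normalize the right side to be $1$. Put $u_1(t)=-i\int_{[0,t]}F_1$ and $u_2=u-u_1$. Then $u_2$ is bounded in $Y^{-1}$, so $W^*u_2\in L^2\cap L^\infty$. Also $i\dot u_2=F_2-H_1u$, and $H_1u$ is bounded in $Y^{-2}$. Therefore
\begin{multline*}
|W(t)^*u_2(t)-W(s)^*u_2(s)|\\
\les\|W(t)-W(s)\|_{Y^1}+|t-s|\rho(t)+\Big\|\int_s^tF_2\Big\|_{Y^{-1}}.
\end{multline*}
By Lemma~\ref{quasi}(b) and \eqref{prim}, the right side is in $L^2(\nu)$ on $|t-s|<1$. Thus $W^*u_2\in H^{1/2}$. Being regulated, it is continuous.

Now let $\kappa(a)<\infty$. Then $\kappa(h)<\infty$, since $k\in L^1+L^2$. Fix $f\in Y^{-1}$ of norm $1$. On $[s,s+1]$, the function $W(t)^*f$ differs from $B(s)^*G_0(t)^*f$ by a uniformly H\"older function, and $G_0(t)^*f$ is a Lipschitz function of $h(t)$. Hence $\kappa(W^*f)\les1$. Lemma~\ref{time}(a) and (b) now bound
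\[
W^*u_1=-i\int\chi_{[s,\infty)}W^*F_1(ds)
\]
in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
(i) Work on $[0,T]$. Put $z=\Psi^*u$ and $R=u-\Psi z$. By \eqref{green},
\begin{equation}\label{zR}
i\dot z=\Psi^*F-r^*u,\qquad LR=(I-\Psi\Psi^*)F+\Psi r^*u-rz.
\end{equation}
Since $P=GG^*$, we have $u_c-R=(\Psi\Psi^*-GG^*)u$, which is $O(\rho\|u\|_2)$ in $Y^1$. So Lemma~\ref{quasi} gives
\[
\|LR\|_N+\|PR\|_{L^2_{t,x}}+\|u_c-R\|_X\les\|u\|_{L^\infty_tL^2_x}+\|F\|_{\cN}.
\]
Applying Lemma~\ref{cond} to $R$, we obtain
\[
\|R\|_X+\|u\|_{\cS}\les\|u\|_{L^\infty_tL^2_x}+\|F\|_{\cN}.
\]
On the other hand, by \eqref{green} and \eqref{dual}, for any $t_0\in[0,T]$,
\[
\|u\|^2_{L^\infty_tL^2_x}\les\|u(t_0)\|_2^2+\|F\|_{\cN}\|u\|_{\cS}.
\]
Together these give, uniformly in $T$ and $t_0$,
\begin{equation}\label{S}
\|R\|_X+\|u\|_{\cS}\les\|u(t_0)\|_2+\|F\|_{\cN}.
\end{equation}
This proves \eqref{str}.

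\smallskip
(ii) Without bound states, this is part (i). So let $\kappa(a)<\infty$. Either $A=1$, or $D_1\in H^{1/2}\cap C$ and
\[
A(t)=1+i\int_0^\infty\chi_{[s,\infty)}(t)\,\dot v_2(s)\cdot D_1(t)\,e^{iv_2(s)\cdot D_1(t)}\,ds.
\]
Hence $A\in\Gamma$ by Lemma~\ref{time}(a) and (b). The quantity to be estimated is
\[
B^{-1}AP_pSZ=G^*u=z+W^*u.
\]
By linearity it suffices to treat two cases.

\emph{Case 1: $F\in\cN$.} We have $i\dot z=G^*F-W^*F-r^*u$. Here $G$ and $W$ have finite $\cS$ norms and $r\in\cN$. So \eqref{dual} and \eqref{S} bound $z$ in $BV$.

Next, $\chi_{[0,T)}u$ solves the equation on $\R$ with source
\[
\chi_{(0,T)}F+i\delta_0u(0)-i\delta_Tu(T-).
\]
Since $X'\subset L^2_tY^{-1}$ and $\|Ku\|_{Y^{-1}}\les k\|u\|_2$, Lemma~\ref{pair} applies to it. We conclude that
\begin{equation}\label{cut}
\|\chi_{[0,T)}G^*u\|_{\Gamma(\R)}\les\|u(t_0)\|_2+\|F\|_{\cN}.
\end{equation}
The same argument works for $T=\infty$ and gives \eqref{full}.

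\emph{Case 2: $u(0)=0$ and $F=G\dot\phi$, with $\|\phi\|_{\cH}=1$.} We may take $\phi$ smooth. Indeed, smooth functions are dense in $\cH$ (use a partition of unity and mollify each piece), and the estimate then defines the solution for general $\phi$ by continuity.

Let $Lu'=F'$ on $[0,T]$, where $u'(T)\in L^2$ and $F'\in X'$ are arbitrary subject to $PF'=0$. By \eqref{green},
\[
i\langle u(T),u'(T)\rangle+\int_0^T\langle u_c,F'\rangle\,dt=\int_0^T\langle\dot\phi,G^*u'\rangle\,dt.
\]
Multiply $\phi$ by a dilate of a fixed cutoff, equal to $1$ on $[0,T]$; its $\cH$ norm stays $O(1)$. Lemma~\ref{time}(a) and \eqref{cut}, with $t_0=T$, then bound the right side by $C(\|u'(T)\|_2+\|F'\|_{X'})$. Hence $\|u\|_{\cS}\les1$.

Since $W^*G\in\cH$, Lemma~\ref{time}(c) and \eqref{dual} give
\[
i\dot z=\dot\phi-W^*G\dot\phi-r^*u\in\dot H^{-1/2}+L^1.
\]
As $z$ is bounded and continuous, $\|z\|_\Gamma\les1$ by Lemma~\ref{time}(a). Likewise $F=G_0B\dot\phi$ is bounded in $(H^{-1/2}+L^1)_tL^2_x$: apply Lemma~\ref{time}(c) to the columns of $G_0$, then multiply by the Lipschitz entries of $B$. Lemma~\ref{pair} on $[0,\infty)$ gives $\|W^*u\|_\Gamma\les1$, which completes the proof of \eqref{full}.

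\smallskip
(iii) Now $K=0$ and $A=1$. Normalize both factors on the right of \eqref{loc} to be $1$. As in Case 1, $z\in BV$. Lemma~\ref{pair} with $F_1=0$ gives $W^*u\in H^{1/2}\cap C$. This proves the first claim.

By \eqref{zR}, $\dot z\in L^2$ and $LR\in X'$. Hence
\[
u_c=R-q,\qquad q:=Wz+GW^*u\in H^{1/2}_tL^2_x.
\]
Let $U(t)$ be translation by the Lipschitz vector $2\int_0^t(\tilde v-v)$, so that $\tilde SZ_c=\Sigma_{\tilde a}Uu_c$. As $U$ is Lipschitz from $L^2$ to $H^{-1}$, we have $Uq\in H^{1/2}_tH^{-1}_x$. Also $R\in X$, and its equation shows that
\[
\jx^{-1}UR\in L^2_tL^2_x\cap H^1_tH^{-2}_x\subset H^{1/2}_tH^{-1}_x.
\]
So $y=Uu_c$ is bounded and continuous in $L^2$, and $\jx^{-1}y\in H^{1/2}_tH^{-1}_x$. The function $w=\Sigma_{\tilde a}^{-1}f$ lies in $\cH_tL^2_x$, and $\jx w$ is bounded in $H^1$. Thus \eqref{loc} follows from
\[
|\langle y,w\rangle(t)-\langle y,w\rangle(s)|\les\|\jx^{-1}(y(t)-y(s))\|_{H^{-1}}+\|w(t)-w(s)\|_2.
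\]
On a bounded interval, $Pu=G(z+W^*u)$ is in $H^{1/2}_tL^2_x$ and is treated like~$q$.
\end{proof}

The remaining argument only serves to show that the condition in part (ii) cannot be weakened.

\begin{proof}[Proof of Proposition \ref{sharp}]
Fix $f\in L^2$ and $s\ge0$. Let $Z'$ be the homogeneous solution for which $y(t)=Z'(t,\cdot+2\int_0^tv)$ equals $f$ at time $s$. Put $\xi=B^{-1}AP_pSZ'$. If $Z(0)=0$ and $F=S^{-1}A^{-1}B\dot\eta$, then \eqref{green} and \eqref{full} give
\[
\Big|\int_0^T\langle\dot\eta,\xi\rangle\,dt\Big|=|\langle Z(T),Z'(T)\rangle|\les\|\eta\|_{\cH}
\]
for all $T$. By Lemma~\ref{time}(a), $\chi_{[s,s+1)}\xi=p+q$ with $[p]+\|q\|_{BV}\les1$, uniformly in $s$. For $0<t<1$,
\[
\xi(s+t)=\big(p(s+t)-p(s-t)\big)+\big(q(s+t)-q(s-t)\big).
\]
The second term is bounded in $BV$. The first is bounded in $L^2(dt/t)$, as one sees by comparing both values of $p$ with its mean over $[s,s+t]$. So $|\xi|$ has a decomposition of the same kind. Since $y$ is Lipschitz in $H^{-2}$,
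\[
|\xi(s+t)|=\|P_p\Sigma_{a(s+t)}f\|_2+O(t).
\]
Writing $P_a=\Sigma_a^{-1}P_p\Sigma_a$ and squaring, we get $\kappa(\langle P_{a(\cdot)}f,f\rangle)<\infty$. Hence $\kappa(\tr(OP_{a(\cdot)}))<\infty$ for every selfadjoint $O$ of finite rank.

We recover $a$ from seven such traces. Let $\Theta(a)\in\R^7$ list $\tr(OP_a)$ for $O=x_j,\,-i\partial_j,\,|x|^2$. The state $P_a/\dim\cE$ has mean position $e^\beta x_0+D$, mean momentum $e^{-\beta}p_0-v$, and position variance $ce^{2\beta}$, for constants $x_0$, $p_0$, and $c>0$. So $\Theta$ is bi-Lipschitz on a closed ball containing the path.

Replace each $O$ by $\Pi_nO\Pi_n$, where $\Pi_n$ projects on the first $n$ Hermite functions. Since $\Pi_n\to I$ strongly on $H^1\cap\jx^{-1}L^2$, \eqref{smooth} shows that the resulting maps $\Theta_n$ converge to $\Theta$ in $C^1$ on the ball. For large $n$, therefore, $a$ is a Lipschitz function of $\Theta_n(a)$. This gives $\kappa(a)<\infty$.

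For the example, let $d(\sigma)=\sigma^{-1/4}\sin\sqrt\sigma$ for $\sigma\ge\pi^2$, and $d=0$ otherwise. Take
\[
\beta=0,\qquad v=0,\qquad D(t)=d(-\log|t-1|)\,e_1,\qquad D(1)=0.
\]
Then $D$ is continuous and compactly supported. Because $d'\in L^2$, the radial function $d(-\log|z|)$ is in $H^1(\R^2)$. So $D\in H^{1/2}$ by the trace theorem.

If $\kappa(D)$ were finite, the substitution $t=1+e^{-\sigma}$ would give $d=p+q$ with $p\in L^2(0,\infty)$ and $q\in BV$. The intervals $[\pi^2n^2,\pi^2(n+1)^2]$ have length comparable to $n$. On them the means of $d$ alternate in sign and have size comparable to $n^{-1/2}$, while the means of $p$ are $o(n^{-1/2})$. Thus $q$ has infinite variation, a contradiction.

Finally, suppose that \eqref{full} holds for this path and all $F\in L^1_tL^2_x$. Apply it to $\theta Z'$, where $\theta$ is smooth and increases from $0$ to $1$. The source $i\dot\theta Z'$ has norm $\|f\|_2$. Letting $\theta\to\chi_{[1,\infty)}$ in Lemma~\ref{time}(a) gives $\chi_{[1,\infty)}\xi\in\Gamma$. The argument above, at $s=1$, leads to the same contradiction.
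\end{proof}

\end{document}
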